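\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\BT}{\mathcal{BT}}
\newcommand*{\Hull}{\mathcal H}
\newcommand*{\Cat}{\mathcal C}
\newcommand*{\Ho}{\mathrm H}

\begin{document}

\title[Resolutions on buildings via a double complex]{Resolutions on Bruhat--Tits buildings via a double complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer and Solleveld attached a cosheaf and a sheaf on the building of a reductive \(p\)-adic group to a consistent system of idempotents, and proved that both are acyclic on every convex subcomplex. We give a short proof of their theorem in its full generality. The images of the products of two idempotents form a double complex. For a finite subcomplex, it is quasi-isomorphic to the augmented chain complex, which lives in non-negative degrees, and to the augmented cochain complex, which lives in non-positive degrees. This yields both vanishing statements and the decomposition in degree zero at once.
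\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let \(\BT\) be the Bruhat--Tits building of a reductive \(p\)-adic group \(G\). Peter Schneider and Ulrich Stuhler~\cite{SS} resolved smooth representations of \(G\) by cellular chain complexes on \(\BT\), whose coefficients are spaces of invariants under compact open subgroups. Their argument relies on a theorem of Joseph Bernstein~\cite{Bernstein}. Marie-France Vign\'eras~\cite{Vigneras} treated other fields of coefficients.

Ralf Meyer and Maarten Solleveld~\cite{MS} replaced the subgroups by idempotents \(e_x\), one for each vertex, that act on an object \(V\) of an Abelian category and obey two consistency conditions. These give idempotents \(e_\sigma\) for all polysimplices, and the images \(e_\sigma(V)\) form both a cosheaf and a sheaf. The main result of~\cite{MS}, Theorem~2.4 there, says that both are acyclic on any convex subcomplex \(\Sigma\), computes them in degree \(0\), and provides a splitting
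\[
V=\sum_{x\in\Sigma^\circ} e_x(V)\oplus\bigcap_{x\in\Sigma^\circ}\ker e_x
\]
if \(\Sigma\) is finite; here \(\Sigma^\circ\) is the set of vertices. The proof first extends the consistency conditions to triples of polysimplices. Then it shows that an alternating sum of the \(e_\sigma\) is idempotent and studies these ``support projections'' on unions and intersections. Finally, it treats a single polysimplex and runs a Mayer--Vietoris induction, cutting subcomplexes by means of retractions onto apartments.

Shorter arguments are available in special cases. Mladen Bestvina and Gordan Savin~\cite{BS} consider Moy--Prasad subgroups and the whole building. A contraction along geodesics gives them exactness on the invariants under the subgroup at a vertex, and they pass to the full complex using the Bernstein decomposition. That last step has no counterpart for abstract idempotents or for subcomplexes. Other approaches cover representations generated by Iwahori-fixed vectors \cite{Broussous,Kohlhaase} or groups acting on trees~\cite{HR}. We know of no earlier proof of the general theorem other than the original one.

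Our proof plays the cosheaf and the sheaf against each other. For finite \(\Sigma\), consider the subobjects
\[
W_{\tau\sigma}\defeq\im(e_\tau e_\sigma)\subseteq V,\qquad \tau,\sigma\in\Sigma\cup\{\emptyset\},
\]
where \(e_\emptyset=\Id\). They form a cosheaf in \(\sigma\) and a sheaf in \(\tau\), hence a double complex. The row \(\tau=\emptyset\) and the column \(\sigma=\emptyset\) are the two augmented complexes that we want to compute. Every other row or column is exact, because it can be contracted towards a vertex of the polysimplex that labels it. So the two augmented complexes have the same homology. But they only overlap in one degree, and the theorem follows.

This makes the support projections, the case of a single polysimplex, the Mayer--Vietoris induction and the retractions unnecessary. We also need only a special case of the relations for triples of polysimplices, which we derive from the axioms. The complete proof is in Section~\ref{sec:resolutions}. Section~\ref{sec:support} is not needed for it; there we recover two further results of~\cite{MS}.

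Several ingredients are borrowed. Lemma~\ref{lem:vertex} is the last assertion of \cite[Lemma~2.16]{MS}, and our proof of Proposition~\ref{pro:absorb} shortens the argument with paths of vertices in \cite[Section~2.4]{MS}. Grouping the polysimplices \(\sigma\) with a common product \(e_ze_\sigma\) is the idea behind \cite[Theorem~2.12]{MS}, see also~\cite{BKV}, and contracting towards \(z\) after applying \(e_z\) is the idea behind~\cite{BS}. The passage to infinite subcomplexes follows~\cite{MS}. Double complexes that are homological in one cell and cohomological in another are classical, see~\cite{Zeeman}. What appears to be new is the double complex \((W_{\tau\sigma})\) and the resulting argument by degrees. All numbered references to~\cite{MS} are to its arXiv version.

\subsection{Notation and basic setup}
\label{sec:notation}

\subsubsection{The building}

We use the building of the semisimple quotient of \(G\). It is a locally finite polysimplicial complex with a CAT(0) metric. Polysimplices are closed, and \(\sigma\prec\tau\) means that \(\sigma\) is a face of \(\tau\), possibly equal to \(\tau\). Polysimplices are \emph{adjacent} if they are faces of a common one. The \emph{hull} \(\Hull(\sigma,\tau)\) is the intersection of the apartments that contain \(\sigma\) and \(\tau\). A subcomplex is \emph{convex} if it contains the hull of any two of its polysimplices. We do not distinguish a subcomplex from its realisation.

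A \emph{root} of an apartment is an affine function whose zero set is a wall; its normalisation will not matter. We use the following standard facts about buildings (see \cite{AB,BT,Tits}).

\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} Any two polysimplices lie in an apartment \(A\). This is a convex Euclidean subspace, cut into polysimplices by its locally finite family of walls. It is a product of simplicial apartments, and each wall comes from one factor. No wall strictly separates two adjacent vertices of \(A\).

\item\label{B2} If \(A\) contains \(\sigma\) and \(\tau\), then \(\Hull(\sigma,\tau)\) is the intersection of the half-apartments of \(A\) that contain both. That is, a point \(y\in A\) lies in \(\Hull(\sigma,\tau)\) if and only if
\begin{equation}
\label{eq:hull}
\text{each root \(a\) with \(a|_\sigma\le0<a(y)\) is positive somewhere on \(\tau\).}
\end{equation}
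In particular, hulls are finite convex subcomplexes and contain the geodesics between their points.

\item\label{B3} Any finite set of polysimplices lies in a finite convex subcomplex.
\end{enumerate}

For~\ref{B3}, take the fixed points of a compact open subgroup that fixes the given polysimplices and a chamber pointwise. They form a convex subcomplex. If it were unbounded, the subgroup would fix a ray and so lie in a proper parabolic subgroup, which has empty interior.

\subsubsection{Cellular complexes}

Let \(\Cat\) be an Abelian category. A \emph{cosheaf} on a subcomplex \(\Sigma\) consists of objects \(W_\sigma\) of \(\Cat\) and functorial maps \(W_{\sigma'}\to W_\sigma\) for \(\sigma\prec\sigma'\); for a \emph{sheaf}, the maps go the other way. After orienting the polysimplices, we get a chain complex \(C_*(\Sigma,W)=\bigoplus_\sigma W_\sigma\) or a cochain complex \(C^*(\Sigma,W)=\prod_\sigma W_\sigma\). Both are graded by dimension, and their differentials are the structure maps multiplied by the incidence numbers.

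To handle augmentations, we put \(\Sigma^+\defeq\Sigma\cup\{\emptyset\}\). The empty polysimplex has dimension \(-1\), is a face of every polysimplex, and has incidence number \(1\) with every vertex. We set \(\Hull(z,\emptyset)\defeq\{z\}\) for a vertex \(z\). The above definitions apply to \(\Sigma^+\) as well. For instance, \(C_*(\Sigma^+,\Z)\) computes the reduced homology of \(\Sigma\).

\section{Resolutions from systems of idempotents}
\label{sec:resolutions}

\subsection{Consistent systems and the main theorem}

\begin{definition}[{\cite[Definition~2.1]{MS}}]
\label{def:consistent}
Idempotents \((e_x)_{x\in\BT^\circ}\) in a unital ring form a \emph{consistent system} if, for all vertices \(x,y,z\),
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{commute} \(e_xe_y=e_ye_x\) whenever \(x\) and \(y\) are adjacent;
\item\label{convex} \(e_xe_ye_z=e_xe_z\) whenever \(y\) is adjacent to \(x\) and lies in \(\Hull(x,z)\).
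\end{enumerate}
\end{definition}

Let \(e_\sigma\) be the product of the \(e_x\) over the vertices of \(\sigma\), and let \(e_\emptyset\defeq1\). By~\ref{commute}, these are well-defined idempotents, and \(e_\sigma e_{\sigma'}=e_{\sigma'}=e_{\sigma'}e_\sigma\) for \(\sigma\prec\sigma'\). Condition~\ref{convex} will only be used through the next proposition, which we prove in Section~\ref{sec:proof_absorb}.

\begin{proposition}
\label{pro:absorb}
Let \((e_x)\) be consistent and let \(z\) be a vertex. If \(\sigma\prec\sigma'\) and \(\sigma'\in\Hull(z,\sigma)\), then
\[
e_ze_{\sigma'}=e_ze_\sigma\qquad\text{and}\qquad e_{\sigma'}e_z=e_\sigma e_z.
\]
Moreover, \((e_x)\) is consistent in the opposite ring.
\end{proposition}

Now let the ring be \(\End(V)\) for an object \(V\) of \(\Cat\). The subobjects \(e_\sigma(V)\) form a cosheaf \(\Gamma\), whose structure maps are the inclusions. They also form a sheaf \(\hat\Gamma\), whose structure maps are the projections \(e_{\sigma'}\colon e_\sigma(V)\to e_{\sigma'}(V)\). The value at \(\emptyset\) is \(V\), so that we get augmentations \(C_0(\Sigma,\Gamma)\to V\) and \(V\to C^0(\Sigma,\hat\Gamma)\). For finite \(\Sigma\), the image of the first and the kernel of the second are
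\[
U_\Sigma\defeq\sum_{x\in\Sigma^\circ}e_x(V),\qquad
N_\Sigma\defeq\bigcap_{x\in\Sigma^\circ}\ker e_x.
\]

\begin{theorem}[Meyer--Solleveld]
\label{the:main}
Suppose that countable products and coproducts exist and are exact in the Abelian category \(\Cat\). Let \((e_x)\) be a consistent system in \(\End(V)\) for some \(V\) in \(\Cat\). Let \(\Sigma\subseteq\BT\) be a convex subcomplex, and let \(F\) run through the finite convex subcomplexes of \(\Sigma\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main_hom} \(\Ho_n(\Sigma,\Gamma)=0\) for \(n>0\), and the augmentation gives \(\Ho_0(\Sigma,\Gamma)\cong\varinjlim_F U_F\).
\item\label{main_coh} \(\Ho^n(\Sigma,\hat\Gamma)=0\) for \(n>0\), and the augmentation gives \(\varprojlim_F V/N_F\cong\Ho^0(\Sigma,\hat\Gamma)\).
\item\label{main_split} If \(\Sigma\) is finite, then \(V=U_\Sigma\oplus N_\Sigma\). Equivalently, the composite map \(\Ho_0(\Sigma,\Gamma)\to V\to\Ho^0(\Sigma,\hat\Gamma)\) is invertible.
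\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof_main}.

\subsection{Proof of Proposition~\ref{pro:absorb}}
\label{sec:proof_absorb}

We need one geometric lemma.

\begin{lemma}
\label{lem:vertex}
If a vertex \(y\in\Hull(\sigma,\tau)\) is adjacent to \(\sigma\), then \(y\in\Hull(\sigma,z)\) for some vertex \(z\) of \(\tau\).
\end{lemma}

\begin{proof}
We work in an apartment containing \(\sigma\) and \(\tau\). The statement may be checked in each factor, so we assume that the apartment is simplicial. We may also assume \(y\notin\sigma\). Join an interior point of \(\sigma\) to an interior point of a chamber containing \(\tau\), and let \(\Delta\succ\sigma\) be the first chamber that this segment enters. The barycentric coordinates \(\lambda_v\) of \(\Delta\), for \(v\in\Delta^\circ\), are roots.

If \(v\notin\sigma\), then \(\lambda_v\) vanishes on \(\sigma\), and \(\lambda_v\ge0\) on \(\tau\) by the choice of \(\Delta\). Hence \(\lambda_v(y)\ge0\). If \(v\in\sigma\), then \(\lambda_v(y)\ge0\) because \(v\) and \(y\) are adjacent. Thus \(y\) is a vertex of \(\Delta\). By~\eqref{eq:hull}, there is a vertex \(z\) of \(\tau\) with \(\lambda_y(z)>0\).

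Let \(a\) be a root with \(a|_\sigma\le0<a(y)\). Since no wall cuts \(\Delta\), we have \(a|_\Delta\ge0\) and so \(a|_\sigma=0\). Therefore
\[
a(z)=\sum_{v\in\Delta^\circ\setminus\sigma^\circ}a(v)\lambda_v(z)\ge a(y)\lambda_y(z)>0.
\]
By~\eqref{eq:hull}, this means that \(y\in\Hull(\sigma,z)\).
\end{proof}

The proposition is trivial for \(\sigma=\emptyset\). For \(\sigma\neq\emptyset\), we claim that
\begin{equation}
\label{eq:claim}
e_ze_ye_\sigma=e_ze_\sigma\qquad\text{if \(y\in\Hull(\sigma,z)\) is a vertex adjacent to \(\sigma\).}
\end{equation}
We fix \(\sigma\) and \(y\) and use induction on the number of polysimplices in \(\Hull(z,y)\). The case \(z=y\) is clear. Otherwise, take an apartment containing \(\sigma\) and \(z\). Going along the segment from \(z\) to \(y\), let \(q\) be the first point on a wall that does not contain \(z\). It exists because \(y\) is an intersection of walls. Let \(\tau\) be the polysimplex with \(q\) in its interior. Then \(\tau\in\Hull(z,y)\), and \(\tau\) is adjacent to \(z\) because the open segment from \(z\) to \(q\) stays in the interior of one polysimplex.

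A root with \(a|_\sigma\le0<a(y)\) is positive at \(z\) by~\eqref{eq:hull}, and hence at \(q\). So \(y\in\Hull(\sigma,\tau)\), and Lemma~\ref{lem:vertex} gives a vertex \(z'\) of \(\tau\) with \(y\in\Hull(\sigma,z')\). The chosen wall through \(q\) has a root \(b\) with \(b(z)<0=b(z')\le b(y)\). Thus \(\Hull(z',y)\subsetneq\Hull(z,y)\), and the induction hypothesis yields
\[
e_{z'}e_ye_\sigma=e_{z'}e_\sigma.
\]
The vertex \(z'\) is adjacent to \(z\) and lies in \(\Hull(z,y)\subseteq\Hull(z,\sigma)\). By Lemma~\ref{lem:vertex} again, it lies in \(\Hull(z,x)\) for a vertex \(x\) of \(\sigma\). Condition~\ref{convex} now gives \(e_ze_{z'}e_y=e_ze_y\) and \(e_ze_{z'}e_x=e_ze_x\). Since \(e_\sigma=e_xe_\sigma\), we get
\[
e_ze_\sigma=e_ze_{z'}e_\sigma=e_ze_{z'}e_ye_\sigma=e_ze_ye_\sigma,
\]
which proves~\eqref{eq:claim}.

If \(\sigma\prec\sigma'\in\Hull(z,\sigma)\), then \eqref{eq:claim} and~\ref{commute} give \(e_ze_\sigma e_y=e_ze_\sigma\) for each vertex \(y\) of \(\sigma'\). Hence \(e_ze_{\sigma'}=e_ze_\sigma\). When \(\sigma\) is a vertex, \eqref{eq:claim} is exactly Condition~\ref{convex} in the opposite ring. So the system is consistent there, and the identity just proved, read in the opposite ring, is \(e_{\sigma'}e_z=e_\sigma e_z\).\qed

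\subsection{Proof of exactness}
\label{sec:proof_main}

The following lemma will apply to the rows and to the columns of our double complex.

\begin{lemma}
\label{lem:contract}
Let \(\Sigma\) be a finite convex subcomplex, \(z\in\Sigma^\circ\), and \(W\) a cosheaf or a sheaf on \(\Sigma^+\). Suppose that \(W_\sigma=W_{\sigma'}\), with the identity as structure map, whenever \(\sigma\prec\sigma'\in\Hull(z,\sigma)\). Then the cellular complex of \(W\) on \(\Sigma^+\) is exact.
\end{lemma}

\begin{proof}
A sheaf is a cosheaf in the opposite category, so we only treat cosheaves. Let \(n(\sigma)\) be the number of polysimplices in \(\Hull(z,\sigma)\), and filter \(\Sigma^+\) by the sets
\[
X_j\defeq\{\sigma\in\Sigma^+\mid n(\sigma)\le j\},\qquad j\ge0.
\]
The set \(X_0\) has no elements. If \(\sigma\in X_j\), then \(X_j\) contains all of \(\Hull(z,\sigma)\). So for \(j\ge1\), the set \(X_j\) consists of \(\emptyset\) and a subcomplex that is star-shaped about \(z\), hence contractible. Therefore all the complexes \(C_*(X_j,\Z)\) are exact, and so are their successive quotients.

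Call the connected components of the sets \(X_j\setminus X_{j-1}\), with respect to the face relation, the \emph{blocks} for \(z\). The quotient \(C_*(X_j,\Z)/C_*(X_{j-1},\Z)\) is a direct sum of complexes \(C_*(B,\Z)\), one for each block \(B\) in \(X_j\setminus X_{j-1}\). Each \(C_*(B,\Z)\) is a bounded exact complex of finitely generated free Abelian groups, so it is contractible.

If \(\sigma\prec\sigma'\) lie in one block, then \(\Hull(z,\sigma)\subseteq\Hull(z,\sigma')\) have the same size, so that \(\sigma'\in\Hull(z,\sigma)\). Thus \(W\) is constant on each block \(B\), with value \(W_B\), say. Consequently, the successive quotients of our finite filtration of \(C_*(\Sigma^+,W)\) are direct sums of the contractible complexes \(C_*(B,\Z)\otimes W_B\).
\end{proof}

We now prove Theorem~\ref{the:main} for finite \(\Sigma\). For \(\tau,\sigma\in\Sigma^+\), let
\[
W_{\tau\sigma}\defeq\im(e_\tau e_\sigma)\subseteq V.
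\]
If \(\sigma\prec\sigma'\), then \(W_{\tau\sigma'}\subseteq W_{\tau\sigma}\) because \(e_{\sigma'}=e_\sigma e_{\sigma'}\). If \(\tau\prec\tau'\), then \(e_{\tau'}\) maps \(W_{\tau\sigma}\) to \(W_{\tau'\sigma}\) because \(e_{\tau'}e_\tau=e_{\tau'}\). These maps commute with the inclusions. So we have a cosheaf in \(\sigma\) and a sheaf in \(\tau\), with commuting cellular differentials \(\partial\) and \(d\). Form the total complex
\[
D\defeq\bigoplus_{\tau,\sigma\in\Sigma^+}W_{\tau\sigma},
\]
with \(W_{\tau\sigma}\) in degree \(\dim\sigma-\dim\tau\) and with differential \(\partial+(-1)^{\dim\sigma}d\). The summands with fixed \(\tau\) form a \emph{row}, with differential \(\partial\), and those with fixed \(\sigma\) form a \emph{column}, with differential \(\pm d\).

\emph{The row of each \(\tau\neq\emptyset\) is exact.} Pick a vertex \(z\) of \(\tau\), so that \(e_\tau=e_\tau e_z\). If \(\sigma\prec\sigma'\in\Hull(z,\sigma)\), then \(e_\tau e_{\sigma'}=e_\tau e_\sigma\) by Proposition~\ref{pro:absorb}. So the inclusion \(W_{\tau\sigma'}\subseteq W_{\tau\sigma}\) is an equality, and Lemma~\ref{lem:contract} applies.

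\emph{The column of each \(\sigma\neq\emptyset\) is exact.} Pick a vertex \(z\) of \(\sigma\), so that \(e_\sigma=e_ze_\sigma\). If \(\tau\prec\tau'\in\Hull(z,\tau)\), then \(e_{\tau'}e_\sigma=e_\tau e_\sigma\) by Proposition~\ref{pro:absorb}. So \(W_{\tau\sigma}=W_{\tau'\sigma}\), and \(e_{\tau'}\) is the identity on this subobject. Again Lemma~\ref{lem:contract} applies.

The column \(K\) of \(\sigma=\emptyset\) is a subcomplex of \(D\), and the row \(L\) of \(\tau=\emptyset\) is a quotient complex. Filtering \(D/K\) by \(\dim\sigma\) and \(\ker(D\to L)\) by \(\dim\tau\), we see that both are exact. Hence the composite \(K\to D\to L\) is a quasi-isomorphism. Up to the signs of the differentials, it looks as follows, with \(V\) in degree \(0\):
\[
\begin{array}{rccccccccc}
K\colon & & & 0 & \to & V & \to & C^0(\Sigma,\hat\Gamma) & \to & C^1(\Sigma,\hat\Gamma)\to\dotsb\\[2pt]
 & & & & & \big\| & & & & \\[2pt]
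L\colon & \dotsb\to C_1(\Sigma,\Gamma) & \to & C_0(\Sigma,\Gamma) & \to & V & \to & 0. & &
\end{array}
\]
Since \(K\) vanishes in positive degrees, \(L\) is exact there; this is~\ref{main_hom}. Since \(L\) vanishes in negative degrees, \(K\) is exact there; this is~\ref{main_coh}. In degree \(0\), the identity of \(V\) induces an isomorphism
\[
N_\Sigma=\Ho_0(K)\longrightarrow\Ho_0(L)=V/U_\Sigma;
\]
this is~\ref{main_split}. The theorem is proved for finite \(\Sigma\).

For general \(\Sigma\), use~\ref{B3} to write it as the union of finite convex subcomplexes \(\Sigma_1\subseteq\Sigma_2\subseteq\dotsb\). This sequence is cofinal among the subcomplexes \(F\). The complexes
\[
E_n\defeq\bigl(\dotsb\to C_1(\Sigma_n,\Gamma)\to C_0(\Sigma_n,\Gamma)\to U_{\Sigma_n}\to0\bigr)
\]
are exact by the finite case. The inclusions \(E_n\to E_{n+1}\) split in each degree; for the last term, this holds because \(U_{\Sigma_n}\) is a direct summand of \(V\). Let \(S\) be the endomorphism of \(\bigoplus E_n\) given by these inclusions. Then
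\[
0\to\bigoplus_n E_n\xrightarrow{\Id-S}\bigoplus_n E_n\to\varinjlim E_n\to0
\]
is exact. Indeed, choose degreewise retractions \(E_{n+1}\to E_n\), with composites \(r_{kn}\colon E_n\to E_k\); then the map given by \(-\sum_{k<n}r_{kn}\) on \(E_n\) is a degreewise left inverse of \(\Id-S\). As coproducts are exact, the complex \(\bigoplus E_n\) is exact. Hence so is \(\varinjlim E_n\), which is~\ref{main_hom}.

Finally, the opposite category satisfies the same hypotheses as \(\Cat\), and \((e_x)\) remains consistent there by Proposition~\ref{pro:absorb}. Reversing arrows turns \(\Gamma\) into \(\hat\Gamma\), \(U_F\) into \(V/N_F\), and coproducts and inductive limits into products and projective limits. Thus~\ref{main_coh} is~\ref{main_hom} for the opposite category.\qed

\section{Support projections and admissible subcomplexes}
\label{sec:support}

The formula in \cite[Theorem~2.12]{MS} is a by-product of the proof.

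\begin{corollary}
\label{cor:support}
For a finite convex subcomplex \(\Sigma\), the projection onto \(U_\Sigma\) along \(N_\Sigma\) is \(u_\Sigma\defeq\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}e_\sigma\).
\end{corollary}

\begin{proof}
Let \(z\in\Sigma^\circ\). Each block for \(z\) has Euler characteristic \(0\), and \(e_\sigma e_z\) is constant on it. Hence
\[
(u_\Sigma-\Id)e_z=\sum_{\sigma\in\Sigma^+}(-1)^{\dim\sigma}e_\sigma e_z=0.
\]
So \(u_\Sigma\) is the identity on \(U_\Sigma\). It clearly vanishes on \(N_\Sigma\).
\end{proof}

Although their theorem is stated for convex subcomplexes, Meyer and Solleveld also consider a larger class. They call \(\Sigma\) \emph{admissible} \cite[Definition~2.10]{MS} under the following two conditions:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} \(\Sigma\) meets each polysimplex in a single face or not at all;
\item\label{A2} for \(z\in\Sigma^\circ\) and \(\tau\in\Sigma\setminus\{z\}\), either \(\tau\in\Hull(z,\omega)\) for a proper face \(\omega\) of \(\tau\), or \(\tau\) is a proper face of a polysimplex in \(\Sigma\cap\Hull(z,\tau)\).
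\end{enumerate}
Our argument covers this class too, once we describe the blocks explicitly. The description corresponds to \cite[Lemmas 2.8 and~2.9]{MS}.

\begin{proposition}
Theorem~\ref{the:main} and Corollary~\ref{cor:support} remain true with ``admissible'' in place of ``convex''.
\end{proposition}

\begin{proof}
Both conditions pass to the intersection of \(\Sigma\) with a convex subcomplex. So \(\Sigma\) is exhausted by finite admissible subcomplexes, and the limit argument is unchanged. For finite \(\Sigma\), convexity was only used to show that \(C_*(B,\Z)\) is exact for each block \(B\). This is clear for the block \(\{\emptyset,z\}\). Let \(B\) be another one.

Let \(M(\sigma)\) be the polysimplex whose interior contains the points just after \(p\) on the geodesic from an interior point \(p\) of \(\sigma\) to \(z\). The sign of a root on the interior of \(M(\sigma)\) is its sign at \(p\) if that is non-zero, and its sign at \(z\) otherwise. For \(\sigma\prec\sigma'\), it follows from~\eqref{eq:hull} that
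\[
\sigma'\in\Hull(z,\sigma)\iff\sigma'\prec M(\sigma)\iff M(\sigma')=M(\sigma).
\]
So \(B\) is a connected component of \(\{\sigma\in\Sigma\mid M(\sigma)=M\}\) for some polysimplex \(M\).

In an apartment containing \(M\) and \(z\), the vertex \(z\) lies in the affine span of \(M\). Write \(M\) as a product of simplices of positive dimension, with barycentric coordinates \(\lambda_v\). A face \(\sigma\) of \(M\) satisfies \(M(\sigma)=M\) if and only if each \(\lambda_v\) that vanishes on \(\sigma\) is positive at \(z\). This means \(m\prec\sigma\), where \(m\) is spanned in each factor by the vertices \(v\) with \(\lambda_v(z)\le0\). Each factor has such a vertex, because the corresponding component of \(z\) is a vertex and hence not an interior point of that factor.

By~\ref{A1}, \(B\) is therefore the interval \(\{\sigma\mid m\prec\sigma\prec M\cap\Sigma\}\). By~\ref{A2} for \(\tau=m\), it has more than one element. Up to a shift and signs, \(C_*(B,\Z)\) is then a tensor product of augmented chain complexes of simplices, at least one of them non-empty. So it is exact.
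\end{proof}

\section{Conclusion and outlook}

On a finite convex subcomplex, the three assertions of Theorem~\ref{the:main} are the positive, negative and zero degree parts of a single quasi-isomorphism. The double complex behind it exists on any finite polyhedral complex with idempotents that commute on each cell. The geometry of the building is only needed to make its rows and columns exact. This may be of use for groups acting on other CAT(0) complexes, as in~\cite{HR}, but we have not studied that question here.

\begin{thebibliography}{99}

\bibitem{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{Bernstein}
J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P.~Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.

\bibitem{BS}
M.~Bestvina and G.~Savin, \emph{Bounded contractions for affine buildings}, Proc. Amer. Math. Soc. \textbf{148} (2020); arXiv:1708.03707.

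\bibitem{BKV}
R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky, \emph{On the depth \(r\) Bernstein projector}, Selecta Math. \textbf{22} (2016); arXiv:1504.01353.

\bibitem{Broussous}
P.~Broussous, \emph{Acyclicity of Schneider and Stuhler's coefficient systems: another approach in the level 0 case}, arXiv:math/0312183.

\bibitem{BT}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{HR}
K.~Hristova and D.~Rumynin, \emph{Kac--Moody groups and cosheaves on Davis building}, arXiv:1704.07880.

\bibitem{Kohlhaase}
J.~Kohlhaase, \emph{Coefficient systems on the Bruhat--Tits building and pro-\(p\) Iwahori--Hecke modules}, arXiv:1802.10502.

\bibitem{MS}
R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive \(p\)-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010), 115--150; arXiv:0902.4856.

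\bibitem{SS}
P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997), 97--191.

\bibitem{Tits}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part~1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Vigneras}
M.-F. Vign\'eras, \emph{Cohomology of sheaves on the building and \(R\)-representations}, Invent. Math. \textbf{127} (1997), 349--373.

\bibitem{Zeeman}
E.~C. Zeeman, \emph{Dihomology III. A generalization of the Poincar\'e duality for manifolds}, Proc. London Math. Soc. (3) \textbf{13} (1963), 155--183.

\end{thebibliography}

\end{document}
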